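# Heavy electroweak resonances and the oblique parameters without Weinberg sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on resonance masses from the oblique parameters $S$ and $T$ rely on the Weinberg sum rules (WSRs). They fall from $M_V\gtrsim10$ TeV to $M_V\gtrsim2$ TeV when the second WSR is dropped. We use instead the Compton amplitude of the electroweak Goldstones, assuming narrow resonances of isospin 0 or 1 and Regge intercepts below one. We show that the leading-order $S$ parameter is then a sum of squares, for any number of resonances of any spin, with no WSR and no discrete symmetry. In QCD this gives $-2L_9\le L_{10}\le0$. For a vector-dominated form factor we obtain $S\ge8\pi\eta\,v^2/M_V^2$, where the explicit function $\eta$ tends to one when the states of spin $J\ge2$ decouple. In that limit the data require $M_V>10.8$ TeV at leading order, with neither WSR. In the parity-conserving scenario with only the first WSR, the next-to-leading-order limit rises from 2 TeV to 7.6 TeV, whatever the higher-spin masses.

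## 1 Introduction

The LHC has found a Higgs boson with nearly standard couplings and no other elementary particle. If strong dynamics breaks the electroweak symmetry, its resonances are heavy, and the oblique parameters $S$ and $T$ [1] are among the best probes of their masses.

Pich, Rosell and Sanz-Cillero computed $S$ and $T$ at next-to-leading order (NLO) in the non-linear effective theory with one vector triplet $V$ and one axial-vector triplet $A$ [2–4]. With both WSRs [5] they found $M_V\gtrsim7$ TeV [3], later updated to 10 TeV [4]. With the first WSR alone, and assuming $M_A>M_V$, masses of 2–3 TeV remain allowed [3,4].

These assumptions are needed because the usual representations of $S$ [1,6] are differences of spectral functions. The WSRs do not even fix the sign of $S$ when more resonances are present, and the mass ordering may change near a conformal window [7]. Positivity is known in linear moose models and in classes of holographic models [8]. Dimension-six scattering sum rules have not yielded a sign [9]. In the large-$N$ pion–photon bootstrap, Albert and Rastelli could not bound the relevant four-derivative coupling, and suggested trying more general background fields [10].

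Here we use a non-abelian background. We combine the current-algebra sum rule of Cabibbo, Radicati, Fubini, Dashen and Gell-Mann [11] with a backward dispersion relation of the kind used for pion polarizabilities [12]. Both tools are old. To our knowledge, the resulting positive representation of $S$, Eq. (12), and the bound (18) are new. The latter borrows the ideas of crossing constraints, of averaging over momentum transfer and of a higher-spin gap from Ref. [13].

## 2 The theory

### 2.1 The Lagrangian

The strong sector breaks $SU(2)_L\otimes SU(2)_R$ to custodial isospin. We work at lowest order in the gauge couplings. Leading order (LO) means tree level in the resonances, as in a large-$N$ theory. Integrating out all the resonances gives

$$
\mathcal L=\frac{v^2}{4}\Big(1+\frac{2\kappa_W}{v}h\Big)\langle u_\mu u^\mu\rangle+\frac{L_{10}}4\langle f_+^{\mu\nu}f_{+\mu\nu}-f_-^{\mu\nu}f_{-\mu\nu}\rangle-\frac{iL_9}{2}\langle f_+^{\mu\nu}[u_\mu,u_\nu]\rangle+\dots\tag{1}
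$$

As in Ref. [14], $U=u^2=e^{i\vec\sigma\cdot\vec\varphi/v}$ with $v=246$ GeV, $D_\mu U=\partial_\mu U-i\hat W_\mu U+iU\hat B_\mu$, $u_\mu=-iu^\dagger D_\mu U u^\dagger$ and $f_\pm^{\mu\nu}=u^\dagger\hat W^{\mu\nu}u\pm u\hat B^{\mu\nu}u^\dagger$. One has $S_{\rm LO}=-16\pi L_{10}$ and $T_{\rm LO}=0$.

We set $\hat W_\mu=\hat B_\mu=\vec\sigma\cdot\vec{\mathcal V}_\mu/2$ and treat $\vec{\mathcal V}_\mu$ as a Yang–Mills field with an infinitesimal coupling, which we factor out. Its quanta $\gamma^a$ are only probes. With $D_\mu\vec\varphi=\partial_\mu\vec\varphi+\vec{\mathcal V}_\mu\times\vec\varphi$, the two-Goldstone terms are

$$
\begin{aligned}
\mathcal L_{\varphi\varphi}&=\tfrac12(D_\mu\vec\varphi)^2-\frac{L_{10}}{v^2}(\vec{\mathcal V}_{\mu\nu}\times\vec\varphi)^2+\frac{2L_9}{v^2}\vec{\mathcal V}_{\mu\nu}\cdot(D^\mu\vec\varphi\times D^\nu\vec\varphi)\\
&=\tfrac12(D_\mu\vec\varphi)^2-\frac{2L_9}{v^2}D^\mu\vec{\mathcal V}_{\mu\nu}\cdot(\vec\varphi\times D^\nu\vec\varphi)-\frac{L_9+L_{10}}{v^2}(\vec{\mathcal V}_{\mu\nu}\times\vec\varphi)^2,
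\end{aligned}\tag{2}
$$

after an integration by parts. The Goldstone vector form factor is therefore $\mathcal F(t)=1+2L_9t/v^2+O(t^2)$.

Consider $\gamma^a_\lambda\,\varphi\to\gamma^b_{\lambda'}\,\varphi$, with helicities $\lambda,\lambda'=\pm1$ and $s+t+u=0$. We use centre-of-mass polarizations with $\vec\epsilon^{\,\prime*}_{\lambda'}\cdot\vec\epsilon_\lambda=d^1_{\lambda\lambda'}(\theta)$. The amplitude is a matrix in the Goldstone isospin. With $(I^a)_{ij}=-i\epsilon_{aij}$, its decomposition in $t$-channel isospin is

$$
\mathcal M^{ba}_{\lambda'\lambda}=\mathcal M^{(0)}_{\lambda'\lambda}\delta^{ab}+\mathcal M^{(1)}_{\lambda'\lambda}[I^b,I^a]+\mathcal M^{(2)}_{\lambda'\lambda}\big(\{I^a,I^b\}-\tfrac43\delta^{ab}\big).
$$

We need two combinations:

$$
\mathcal N=\frac{\mathcal M^{(1)}_{++}+\mathcal M^{(1)}_{--}}2-\mathcal F(t)\frac{u-s}{t},\qquad
\mathcal B(s,u)=-\frac{\mathcal M^{(2)}_{+-}+\mathcal M^{(2)}_{-+}}{t}.\tag{3}
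$$

The subtraction in $\mathcal N$ removes the growing part of $t$-channel $\gamma^a$ exchange. Under $s\leftrightarrow u$, $\mathcal N$ is odd and $\mathcal B$ is even. The kinematic factors of the non-flip and flip amplitudes are $su$ and $t$, so $\mathcal B$ has only dynamical singularities.

The first term of (2) gives the Born amplitudes

$$
\mathcal M^{ba}_{\pm\pm}=\frac2t\big(u\,I^bI^a+s\,I^aI^b\big),\qquad \mathcal M^{ba}_{\pm\mp}=0.\tag{4}
$$

They fix the Goldstone poles exactly, since the on-shell $\gamma\varphi\varphi$ vertex is determined by the charge. Thus $\mathcal B$ has no Goldstone pole, and $\mathcal N|_{s=0}=\mathcal F(t)-1$.

In the second line of (2), the middle term contributes on shell only to $t$-channel isospin 1. The last term gives $\mathcal M^{ba}_{\pm\mp}=-2(L_9+L_{10})\,t\,\{I^a,I^b\}/v^2$. This is the known polarizability theorem [15], which we write as

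$$
\mathcal B(0,0)=\frac{4(L_9+L_{10})}{v^2}=2\mathcal F'(0)-\frac{S_{\rm LO}}{4\pi v^2}.\tag{5}
$$

The remaining terms of (1) do not change this relation. Operators odd under $L\leftrightarrow R$ contain an odd number of Goldstones in our background. Those with a dual field strength cancel between the two flip amplitudes. Higgs exchange in the $t$ channel has isospin 0.

### 2.2 High-energy constraints

We impose two conditions on the full strong sector.

1. **Narrow resonances of isospin 0 or 1.** The LO amplitudes are meromorphic, with finitely many resonances below any given mass and none of isospin 2. This is the situation in large-$N$ theories whose mesons are made of two custodial doublets or singlets.

2. **Regge intercepts below one.** On a sequence of growing circles in the $s$ plane that avoid the poles,
$$
\mathcal N/s\to0\ \ \text{at fixed } t,\qquad \mathcal B\to0\ \ \text{at fixed } u.\tag{6}
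$$
The forward $\varphi^+\varphi^-$ amplitude is likewise $o(s)$. This is the standard assumption for large-$N$ mesons [10,16], whose leading intercept in QCD is about $1/2$. We need (6) only at $t=0$ and $u=0$, except in Section 2.4, where it is used for $-Q_0^2\le t,u\le0$.

These conditions replace the WSRs and are not implied by them. The first excludes models with custodial quintuplets. The second excludes vector bosons that remain elementary at all energies.

The conditions also constrain $\kappa_W$. The forward $\varphi^+\varphi^-$ amplitude has slope $1/v^2$ at $s=0$, and a pole $c/(M^2-s)$ contributes $c/M^4$ to that slope. Here $c=\kappa_W^2m_h^4/v^2$ for the Higgs and $c=G_V^2M_V^4/v^4$ for $V$, where $G_V$ is the $V\varphi\varphi$ coupling of Ref. [3]. All residues are non-negative, and the crossed channel has isospin 2. This is Adler's sum rule [17], and it gives

$$
\varepsilon\equiv1-\kappa_W^2\ \ge\ G_V^2/v^2\ \ge\ 0.\tag{7}
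$$

### 2.3 A positive sum rule for $S$

A resonance $R$ in the $\gamma\varphi$ channel has spin $J\ge1$ and isospin $I=0,1$. By unitarity, its pole is

$$
\mathcal M^{ba}_{\lambda'\lambda}\simeq X_I^{ba}\;g^*_{R\lambda'}\,g_{R\lambda}\,\frac{M_R^4\,d^J_{\lambda\lambda'}(\theta)}{M_R^2-s},\qquad X_1^{ba}=I^bI^a,\quad X_0^{ba}=\delta^{ab}-I^aI^b.\tag{8}
$$

The matrices $X_1$ and $X_0$ are two and three times the $s$-channel isospin projectors. Both contain $+\frac12[I^b,I^a]$, while the anticommutator has coefficient $\frac12(-1)^{I+1}$. The Wigner functions are

$$
d^J_{11}=-\frac us\,p_J\Big(\!-\frac ts\Big),\qquad d^J_{1,-1}=(-1)^J\,\frac ts\,p_J\Big(\!-\frac us\Big),
$$

with $p_J(y)=P^{(0,2)}_{J-1}(1-2y)={}_2F_1(1-J,J+2;1;y)$. Note that $p_J(0)=1$ and $p_1\equiv1$. We define

$$
w_R=\tfrac12\big(|g_{R+}|^2+|g_{R-}|^2\big),\qquad \sigma_Rw_R=(-1)^{I+J}\,{\rm Re}\,(g_{R-}^*g_{R+}),\tag{9}
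$$

so that $w_R\ge0$ and $|\sigma_R|\le1$.

At fixed $t$, condition (6) implies that the residues of $\mathcal N/(su)$ in the $s$ plane add up to zero. The poles at $s=0$ and $u=0$ each give $[1-\mathcal F(t)]/t$. Those at $s=M_R^2$ and $u=M_R^2$ each give $\frac12w_R\,p_J(-t/M_R^2)$. With $t=-Q^2$,

$$
\Phi(Q^2)\equiv\frac{2\,[1-\mathcal F(-Q^2)]}{Q^2}=\sum_Rw_R\,p_J\Big(\frac{Q^2}{M_R^2}\Big).\tag{10}
$$

This is the sum rule of Ref. [11]. At $t=0$ the first two poles merge, and the same argument gives $\sum_Rw_R=2\mathcal F'(0)$.

At fixed $u$, the function $\mathcal B$ has no $t$-channel poles, because they would have isospin 2. It has no Goldstone pole either, and it vanishes at infinity. Hence

$$
\mathcal B(s,u)=\sum_R\sigma_Rw_R\,p_J\Big(\!-\frac u{M_R^2}\Big)\frac{M_R^2}{M_R^2-s}.\tag{11}
$$

In particular $\mathcal B(0,0)=\sum_R\sigma_Rw_R$. The backward direction is essential here: at fixed $t$ the weights would grow like $J(J+1)$ and could not be compared with (10).

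Inserting both sums in (5), we obtain

$$
\boxed{\,S_{\rm LO}=4\pi v^2\sum_Rw_R(1-\sigma_R)=2\pi v^2\sum_R\big|g_{R+}-(-1)^{I+J}g_{R-}\big|^2\,}\tag{12}
$$

and therefore

$$
0\le S_{\rm LO}\le16\pi v^2\mathcal F'(0),\qquad\text{that is,}\qquad-2L_9\le L_{10}\le0.\tag{13}
$$

No WSR, mass ordering, truncation of the spectrum or discrete symmetry has been used.

If $CP$ is conserved, $\sigma_R$ has a simple meaning. Combined with an isospin rotation by $\pi$, $CP$ acts as a space inversion under which $\vec\varphi$ is a scalar and $\vec{\mathcal V}_\mu$ a polar vector. It maps the two-particle state $|J,\lambda\rangle$ to $(-1)^J|J,-\lambda\rangle$. On $R$ it has eigenvalue $(-1)^I(CP)_R$, where $(CP)_R$ refers to the neutral member. So $\sigma_R=(CP)_R$, and

$$
S_{\rm LO}=8\pi v^2\sum_{CP\text{-odd}}w_R.\tag{14}
$$

The sign and normalization can be checked with $N$ constituent fermion doublets of mass $m_Q$, where the sum runs over fermion pairs. It is known that $\mathcal F'(0)=N/(24\pi^2v^2)$ and $S=N/(6\pi)$ [18]. Eq. (14) thus requires the $CP$-odd pairs, which are the spin singlets, to carry exactly one quarter of $\sum w_R$.

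On the light front, $w_R$ is a squared transverse dipole matrix element, and the dipole operator is proportional to $\partial/\partial\mathbf k_\perp$. The Goldstone wave function is proportional to $\chi/E$, where $E^2=m_Q^2+k_\perp^2$ and the unit vector $\chi=(m_Q,\mathbf k_\perp)/E$ represents the spin singlet. Differentiating $1/E$ gives singlets, with weight $k_\perp^2/E^6$. Differentiating $\chi$ gives triplets, with weight $(2m_Q^2+k_\perp^2)/E^6$. The integrals over $k_\perp^2$ are $1/(2m_Q^2)$ and $3/(2m_Q^2)$, so the singlet fraction is indeed $1/4$.

### 2.4 The higher-spin threshold

A mass limit needs a strictly positive lower bound on $S$. Let the resonances in (10) have $M_R\ge m$ for $J=1$ and $M_R\ge\Lambda\ge m$ for $J\ge2$.

Crossing symmetry gives $\mathcal B(0,-Q^2)=\mathcal B(-Q^2,0)$. By (11), this means

$$
\sum_R\sigma_Rw_R\Big[p_J\Big(\frac{Q^2}{M_R^2}\Big)-\frac{M_R^2}{M_R^2+Q^2}\Big]=0.\tag{15}
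$$

The polynomials $p_J$ change sign, so we average (10) and (15) over $Q^2$. Choose $Q_0\le\Lambda$ and put $Q^2=Q_0^2\,\xi\beta$. Take $\xi$ uniform on $[0,1]$, and $\beta\in[0,1]$ with density $\frac8\pi\sqrt{\beta(1-\beta)}$. Since $|d^J_{11}|\le1$, we have $|p_J(y)|\le2$ for $0\le y\le\frac12$. Both series therefore converge uniformly and can be averaged term by term.

In terms of Pochhammer symbols, the moments are $\overline{(\xi\beta)^k}=(1)_k(\frac32)_k/[(2)_k(3)_k]$. With $y=Q_0^2/M_R^2$, the average of $p_J$ is then

$$
K_R={}_3F_2\big(1-J,J+2,\tfrac32;3,2;y\big)=\Big[{}_2F_1\big(\tfrac{1-J}2,\tfrac{J+2}2;2;y\big)\Big]^2.\tag{16}
$$

The second equality is Clausen's identity, used as in the positivity proofs of Askey and Gasper [19]. It holds for $0\le y\le1$, which covers every state with $J\ge2$. So $K_R\ge0$ for these states, while $K_R=1$ for $J=1$ at any mass.

The average of $M_R^2/(M_R^2+Q^2)$ is $H_R=H(Q_0^2/M_R^2)$, where

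$$
H(z)=\frac4z\left[2\ln\frac{1+\sqrt{1+z}}2-\frac{\sqrt{1+z}-1}{\sqrt{1+z}+1}\right].\tag{17}
$$

This follows from $(zH)'=\overline{(1+z\beta)^{-1}}=4/(1+\sqrt{1+z})^2$. The function $H$ decreases from 1 to 0. We write $H_\Lambda=H(Q_0^2/\Lambda^2)$ and $H_m=H(Q_0^2/m^2)\le H_\Lambda$.

Every resonance satisfies

$$
\tfrac12(1+H_\Lambda)(1-\sigma_R)\ \ge\ H_\Lambda-(1+H_\Lambda-H_m)K_R+\sigma_R(K_R-H_R).
$$

Both sides are linear in $\sigma_R$, so it suffices to check the endpoints.

- For $\sigma_R=-1$, the difference of the two sides is $1-H_R+(2+H_\Lambda-H_m)K_R\ge0$.
- For $\sigma_R=+1$, it is $H_R-H_\Lambda+(H_\Lambda-H_m)K_R$. If $J\ge2$, this is non-negative because $H_R\ge H_\Lambda$. If $J=1$, it equals $H_R-H_m\ge0$.

We now multiply by $w_R$ and sum. The last term drops out by (15), and Eqs. (10) and (12) give

$$
(1+H_\Lambda)\frac{S_{\rm LO}}{8\pi v^2}\ge2H_\Lambda\mathcal F'(0)-(1+H_\Lambda-H_m)\overline\Phi .
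$$

The same argument with $\sigma_R\to-\sigma_R$ bounds $2\mathcal F'(0)-S_{\rm LO}/(8\pi v^2)$ in the same way. Together,

$$
\boxed{\ \left|\frac{S_{\rm LO}}{8\pi v^2}-\mathcal F'(0)\right|\le\frac{(1-H_\Lambda)\,\mathcal F'(0)+(1+H_\Lambda-H_m)\,\overline\Phi}{1+H_\Lambda}\ }\tag{18}
$$

Let $\Lambda\to\infty$ at fixed $m$, with a fixed form factor that is bounded at spacelike momenta. Choosing $Q_0^2=m\Lambda$ gives $H_\Lambda\to1$ and $\overline\Phi\to0$, so

$$
S_{\rm LO}\to8\pi v^2\mathcal F'(0).\tag{19}
$$

The relation $L_9+L_{10}=0$ is familiar from minimally coupled models [20]. Here it follows from the higher-spin gap, and (18) bounds its violation at finite $\Lambda$.

## 3 Phenomenology

For a direct comparison we use the inputs of Refs. [3,4]: $S=-0.05\pm0.07$ and $T=0.00\pm0.06$, with correlation $0.93$ [21]. We also use a 2026 fit, which gives $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation $0.94$ [22].

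For central values $S_0,T_0$, errors $\delta_S,\delta_T$ and correlation $\varrho$, put $k=\varrho\,\delta_S/\delta_T$. Then

$$
\chi^2=\frac{(T-T_0)^2}{\delta_T^2}+\frac{[S-S_0-k(T-T_0)]^2}{\delta_S^2(1-\varrho^2)}.
$$

Every point inside the 95% CL ellipse, $\chi^2\le5.99$, therefore obeys

$$
S-kT\le\begin{cases}0.013,& k=1.085\quad\text{(PDG)},\\ 0.042,& k=1.316\quad\text{(2026 fit)}.\end{cases}\tag{20}
$$

As in Ref. [3], we include no custodial breaking from the resonances themselves.

### 3.1 Leading-order calculation

Take the vector-dominated form factor $\mathcal F(t)=M_V^2/(M_V^2-t)$ of Refs. [2–4], with $V$ the lightest spin-1 state. Then $m=M_V$, $\mathcal F'(0)=1/M_V^2$ and $\overline\Phi=2H_m/M_V^2$. Eq. (18) becomes

$$
\eta\,\frac{8\pi v^2}{M_V^2}\le S_{\rm LO}\le(2-\eta)\,\frac{8\pi v^2}{M_V^2},\qquad\eta=\frac{2(H_\Lambda-H_m)(1-H_m)}{1+H_\Lambda}.\tag{21}
$$

Table 1 lists the limits that follow from (20). We take $Q_0=\Lambda$, except in the last column, which uses (19). We do not claim that $\eta$ is optimal at finite $\Lambda$.

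| $\Lambda/M_V$ | $\sqrt2$ | $\sqrt3$ | 2 | 3 | 5 | 10 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $\eta$ | 0.034 | 0.073 | 0.110 | 0.254 | 0.471 | 0.705 | 1 |
| PDG | 2.0 | 2.9 | 3.5 | 5.4 | 7.4 | 9.0 | 10.8 |
| 2026 fit | 1.1 | 1.6 | 1.9 | 3.0 | 4.1 | 5.0 | 6.0 |

*Table 1: LO lower limits on $M_V$ in TeV (95% CL, rounded down), obtained with no WSR.*

When the higher spins decouple, $S_{\rm LO}=8\pi v^2/M_V^2$ for any value of $M_A$. In Refs. [2–4] this value needs both WSRs and $M_A\simeq M_V$. A QCD-like gap, $\Lambda\simeq\sqrt3\,M_V$, already gives $M_V>2.9$ TeV with the PDG inputs.

Parity violation is covered by (18) and (19). With the P-even and P-odd couplings $F_{V,A}$ and $\widetilde F_{V,A}$ of the resonances to the gauge fields, Eqs. (45)–(47) of Ref. [4] give

$$
\mathcal F'(0)=\frac{1+\Omega}{M_V^2}-\frac{\Omega}{M_A^2},\qquad1+\Omega=\Big(1-\frac{\widetilde F_V\widetilde F_A}{F_VF_A}\Big)^{-1}.
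$$

For $M_A\ge M_V$ and $|\widetilde F_{V,A}/F_{V,A}|\le1/3$, one has $\mathcal F'(0)\ge0.9/M_V^2$. The limit of 10.8 TeV then becomes 10.2 TeV.

### 3.2 Next-to-leading-order calculation

The logarithmically enhanced one-loop terms are universal [2]:

$$
S=S_{\rm LO}+\frac{\varepsilon}{12\pi}\ln\frac{\mu^2}{m_h^2},\qquad T=-\frac{3\varepsilon}{16\pi\cos^2\theta_W}\ln\frac{\mu^2}{m_h^2},\qquad\mu\sim M_V.
$$

By (7), both can only increase $S-kT$. Table 1 therefore holds at leading-logarithmic accuracy for every allowed $\kappa_W$. We have not computed the non-logarithmic terms for a general spectrum.

These terms are known in the scenario for which Refs. [3,4] allow $M_V\simeq2$ TeV. There $V$ and $A$ saturate the two-point function, $M_A>M_V$, and only the first WSR holds. We take its P-even version, with the same approximations: only the lightest bosonic cuts are kept, and $m_h^2/M_V^2$ is neglected. With $r=M_A^2/M_V^2$ and $L=\ln(M_V^2/m_h^2)$, the published results are (Ref. [2], and Eqs. (57)–(58) of Ref. [4])

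$$
\begin{aligned}
S&>\frac{4\pi v^2}{M_V^2}+\frac1{12\pi}\Big[\varepsilon\Big(L-\frac{11}6\Big)-\kappa_W^2(\ln r+r-1)\Big],\\
T&=\frac3{16\pi\cos^2\theta_W}\Big[\kappa_W^2\ln r-\varepsilon(L-1)\Big].
\end{aligned}\tag{22}
$$

Light resonances survive in Refs. [3,4] because $r$ and $\kappa_W$ are treated as independent. The loop terms can then cancel the tree-level term in $S-kT$. Eqs. (7) and (13) forbid this, with no assumption on $\Lambda$.

The form-factor constraint $F_VG_V=v^2$ and Eq. (7) give $F_V^2\ge v^2/\varepsilon$. The first WSR, $F_V^2-F_A^2=v^2$, then gives $F_A^2\ge\kappa_W^2v^2/\varepsilon$. On the other hand, the upper bound in (13) reads

$$
S_{\rm LO}=\frac{4\pi}{M_V^2}\Big[v^2+F_A^2\Big(1-\frac1r\Big)\Big]\le\frac{16\pi v^2}{M_V^2}.
$$

Hence $1-1/r\le3\varepsilon/\kappa_W^2$. Both $\kappa_W=1.023\pm0.026$ [21] and the recent $\kappa_V=1.002^{+0.027}_{-0.026}$ [23] give $\varepsilon\le0.1$ at two standard deviations. In this range

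$$
0\le\kappa_W^2\ln r\le\kappa_W^2(r-1)\le\frac{3\varepsilon(1-\varepsilon)}{1-4\varepsilon}\le\frac92\,\varepsilon.\tag{23}
$$

We use these LO relations only inside the one-loop terms of (22), which is consistent at NLO. The result is

$$
S-kT>\frac{4\pi v^2}{M_V^2}+\varepsilon\left[\frac{L-65/6}{12\pi}+\frac{3k\,(L-11/2)}{16\pi\cos^2\theta_W}\right].\tag{24}
$$

For $\cos^2\theta_W=0.77$ and either value of $k$, the bracket equals $C(L-L_0)$ with $0<C<0.13$ and $L_0<6.8$. With $m_h=125$ GeV, it is positive for $M_V\ge3.8$ TeV.

For smaller masses, put $z=(3.8\ {\rm TeV}/M_V)^2>1$. Eq. (24) then gives

$$
S-kT>0.052\,z-0.013\ln z\ge0.052,
$$

which violates (20) for both fits. For the remaining masses it gives $S-kT>4\pi v^2/M_V^2$, so the loops cannot weaken the tree-level constraint. At 95% CL,

$$
\boxed{\,M_A>M_V>7.6\ \text{TeV}\,}\tag{25}
$$

with the inputs for which Refs. [3,4] find $M_V\gtrsim2$ TeV. The 2026 fit gives $M_V>4.2$ TeV. Under the conditions of Section 2.2, the 2–3 TeV window of this scenario is closed for either data set.
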